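\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\pt}{c}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{F-thresholds and monodromy in every characteristic}
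\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

We study the residues mod $p$ of the integers that define F-thresholds,
without assuming that $p$ is large. Let $k$ be a field of characteristic
$p>0$, and let $(R,\frm)$ be the localization of $k[X_1,\ldots,X_n]$ at the
origin, with $n\geq 2$. To ideals $\fra\neq(0)$ and $J$ such that
$\fra\subseteq{\rm Rad}(J)\subseteq\frm$, Musta\c{t}\u{a}, Takagi and
Watanabe \cite{MTW} attach the numbers
$$\nu^J_{\fra}(p^e)=\max\{r\mid\fra^r\not\subseteq J^{[p^e]}\},\qquad
\pt^J(\fra)=\lim_{e\to\infty}\frac{\nu^J_{\fra}(p^e)}{p^e}.$$
They prove that if $\fra$ is the reduction of a fixed ideal in
characteristic zero and if $p\gg 0$, then every $\nu^J_{\fra}(p^e)$ is
congruent mod $p$ to a root of the Bernstein-Sato polynomial of that ideal
\cite[Proposition~3.11]{MTW}. For a principal ideal these roots are rational
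numbers in $(-n,0)$ (see \cite{Sa}), whose denominators are orders of
monodromy eigenvalues.

Their proof reduces a functional equation mod $p$. It gives no description of
the primes that have to be discarded, and it does not apply to a singularity
that exists only in characteristic $p$. The later comparison results in
\cite{MZ}, \cite{Mu2} and \cite{RS} also require $p\gg0$. There is a
Bernstein-Sato theory in a fixed characteristic (see \cite{Mu1}, \cite{Bi},
\cite{QG}, \cite{Ta}), but its roots can have denominators that grow with
$p$. Results with an explicit range of primes are known in special cases,
such as the F-pure threshold of a quasi-homogeneous isolated singularity
(see \cite{BS} and \cite{HNWZ}).

We show that the congruence has a form that holds for every prime and every
polynomial, with no hypothesis on liftings or on resolutions of
singularities. Let $f\in\frm$ be a nonzero polynomial of degree at most $d$.
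Our main result, Theorem~\ref{main}, says that for all $J$ and $e$ there is a
rational number $\alpha$, with denominator $a$ prime to $p$, such that
$$\nu^J_f(p^e)\equiv-\alpha\pmod p,\qquad 0<\alpha<n,\qquad
\varphi(a)\leq (d+n-1)^n.$$
Here $\varphi$ is Euler's function. If $f$ has an isolated critical point
with Milnor number $\mu$, then the last bound can be replaced by
$\varphi(a)\leq\mu$. The interval $(0,n)$ and the bound $\mu$ are optimal,
and the bound $(d+n-1)^n$ is asymptotically optimal for $d\to\infty$.

If $M$ denotes either bound for $\varphi(a)$, then there are $O(nM^2)$
possible values of $\alpha$. The statement is therefore a restriction once
$p$ exceeds a fixed multiple of $nM^2$, a quantity which is polynomial in $d$
and does not involve the coefficients of $f$. It follows that every
F-threshold of $f$ is within $n/p$ of a fraction whose denominator satisfies
$\varphi(a)\leq M$. We obtain the same results for arbitrary ideals, with
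constants that we do not expect to be optimal.

The number $\alpha$ comes from monodromy, and this leads back to the
Bernstein-Sato polynomial. Suppose that $f$ has integer coefficients and an
isolated singularity. We show that for every prime $p>n+1$ at which the
Milnor number does not jump, one can take $-\alpha$ to differ by an integer
from a root of $b_{f,0}$. For this range of primes the integer shift cannot
be avoided.

The first section concerns the de Rham cohomology of projective
hypersurfaces. In \S 2 we use $p$-adic differential equations to attach a
lattice to a pencil with tame monodromy. In \S 3 we express $\nu^J_f(p)$
through the order of vanishing of a horizontal functional, and we compare
this functional with the lattice. The results above are deduced in \S 4, and
the examples in \S 5 show that they are sharp.

Several ideas are borrowed. The link between F-pure thresholds and the order
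of vanishing of the Hasse invariant is due to Bhatt and Singh \cite{BS}, for
Calabi-Yau hypersurfaces. The use of a projective pencil to study a local
singularity follows Brieskorn and Scherk (see \cite{Sch}). Bounding exponents
from below by positivity and from above by duality is the classical pattern
over the complex numbers, found in the work of Malgrange, Varchenko and
Saito. Here the positivity comes from the Cartier operator.

\section{The cohomology of a hypersurface}

In the first three sections we fix integers $n\geq2$ and $D\geq n+1$, and a
prime $p>n+1$ that does not divide $D$. We write $x=(x_0,\ldots,x_n)$ and
$X=(X_1,\ldots,X_n)$. For a ring $B$ and $j\geq1$, let $V_j(B)$ be the module
of forms of degree $jD-n-1$ in $B[x]$.

Let $\cC$ be the $B$-linear operator on $B[x]$ that takes
$x^{pm+(p-1,\ldots,p-1)}$ to $x^m$ and kills all other monomials. It maps
$V_p(B)$ onto $V_1(B)$. We define $\cC$ on $B[X]$ in the same way. On
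$V_p(B)$ the two operators are compatible with the substitution $x=(1,X)$.

Suppose that $B$ is a $\ZZ_p$-algebra and that the form $F\in B[x]$ of degree
$D$ defines a hypersurface $Y$ smooth over $B$. Let $H_F$ be the primitive
part of $H^{n-1}_{dR}(Y/B)$. It is locally free, it commutes with base
change, and it carries the Gauss-Manin connection. We recall its description
from \cite{Gr}. In characteristic zero, for $h\in V_j(B)$, let $[h]\in H_F$
be the residue of $(j-1)!\,h\,\Omega/F^j$, where
$\Omega=\sum_i(-1)^ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_n$. With
$\partial_i=\partial/\partial x_i$, we have
\begin{equation}\label{relations}
[h'\,\partial_iF]=[\partial_ih'],\qquad
\nabla_{\delta}[h]=[\delta h]-[h\,\delta F]
\end{equation}
for every form $h'$ of suitable degree and every derivation $\delta$ of $B$,
acting on the coefficients.

For the universal smooth hypersurface over $\ZZ_p$, the classes $[h]$ with
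$j=1$ are integral, hence so are all the others by the second relation. By
base change, $[h]$ is defined and satisfies (\ref{relations}) for every $B$.
Let $P_j$ be the span of $[V_1(B)],\ldots,[V_j(B)]$, and let
$Q=B[x]/(\partial_0F,\ldots,\partial_nF)$. Griffiths' theorem says that
\begin{equation}\label{griffiths}
P_n=H_F\qquad\text{and}\qquad P_j/P_{j-1}\simeq Q_{jD-n-1}.
\end{equation}
This holds over $\ZZ_p$, as its proof uses only Bott's vanishing and
divisions by $D$ and by positive integers $\leq n+1$. Counting monomials for
the Fermat hypersurface, we see that the rank $r$ of $H_F$ is at most
$(D-1)^n$.

If $pB=0$ and $\sigma$ is the Frobenius morphism of $B$, then the Cartier
operator gives a horizontal map
$$\psi\colon H_F\longrightarrow\sigma^*P_1\subseteq\sigma^*H_F.$$
We identify $\sigma^*P_1$ with $V_1(B)$, so that the horizontal section
$1\otimes[x^m]$ corresponds to $x^m$.

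\begin{lemma}\label{cartier}
If $h\in V_j(B)$ and $1\leq j\leq p$, then
$\psi[h]=(j-1)!\,\cC(hF^{p-j})$.
\end{lemma}

\begin{proof}
For $j=1$ this is the transpose of the usual formula for the Hasse-Witt
matrix (see \cite[\S 2.3.7]{Ka}). For the general case we may assume that $F$
is universal and that $h$ is a monomial. If we differentiate the formula for
$h$ with respect to the coefficient of $x^I$ in $F$ and use
(\ref{relations}), we get the formula for $x^Ih$.
\end{proof}

The map $\psi$ lifts to characteristic zero. Let $B$ be the weak completion
of a smooth algebra over the Witt ring of a finite field, and let $\sigma$ be
a lifting of Frobenius to $B$. By \cite[Th\'eor\`eme~5]{Be}, the crystalline
Frobenius $\sigma^*H_F\to H_F$ is defined over $B$. Its adjoint for the
Poincar\'e pairing is a horizontal map
$$\Psi\colon H_F\longrightarrow\sigma^*H_F$$
that reduces to $\psi$ mod $p$ and is an isomorphism after inverting $p$.

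We also need an explicit self-duality of $H_F$. Let $y$ be a second set of
variables and write
$$F(x)-F(y)=\sum_{i=0}^n(x_i-y_i)G_i(x,y),$$
where the $G_i$ are forms of degree $D-1$ that depend linearly on $F$. Put
$$Z_F=\det\left(\frac{\partial G_i}{\partial x_l}
+\frac{\partial G_i}{\partial y_l}\right)_{0\leq i,l\leq n}.$$
Differentiation gives
\begin{equation}\label{bezout}
\partial_lF(x)-\partial_lF(y)=\sum_i(x_i-y_i)
\left(\frac{\partial G_i}{\partial x_l}
+\frac{\partial G_i}{\partial y_l}\right),
\end{equation}
so $Z_F$ is a Bezoutian of the partial derivatives of $F$. It has degree
$(n+1)(D-2)$. For $i+j=n+1$, let $Z_F^{i,j}$ be its component in
$V_i(B)\otimes V_j(B)$. The next lemma is a de Rham version of the
description of the diagonal in the theory of matrix factorizations (compare
\cite{PV}).

\begin{lemma}\label{diagonal}
The element $\Delta=\sum_{i+j=n+1}(-1)^j[Z_F^{i,j}]$ of $H_F\otimes H_F$ is
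horizontal, and $w\mapsto(w\otimes1)\Delta$ is an isomorphism
$H_F^{\vee}\to H_F$.
\end{lemma}

\begin{proof}
Put $\Phi=F(x)-F(y)$. Define a linear map $\Theta$ on differential forms of
top degree in $x$ and $y$ by
$$\Theta(h(x)h'(y)\,dx\,dy)=(-1)^j[h]\otimes[h']\quad
\text{for $h\in V_i(B)$, $h'\in V_j(B)$},$$
and by zero in all other bidegrees. By (\ref{relations}), $\Theta$ kills
every $d\eta-d\Phi\wedge\eta$, and
$\nabla_{\delta}\Theta(\omega)=\Theta(\delta\omega-(\delta\Phi)\omega)$.

Up to sign we have $\Delta=\Theta(\omega)$, where
$$\omega=dG_0\wedge\ldots\wedge dG_n\wedge
d(x_0-y_0)\wedge\ldots\wedge d(x_n-y_n).$$
Let $\omega_i$ be obtained by omitting $dG_i$, and put
$\eta=\sum_i(-1)^i(\delta G_i)\omega_i$. Then $d\eta=\delta\omega$ and
$$d\Phi\wedge\eta=\sum_i(x_i-y_i)(\delta G_i)\,\omega=(\delta\Phi)\,\omega.$$
Hence $\nabla_{\delta}\Delta=0$.

The Bezoutian of a finite flat complete intersection $Q$ induces an
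isomorphism $Q^{\vee}\to Q$ (see \cite{SS}). In view of (\ref{griffiths}),
the map defined by $\Delta$ is a filtered map that is an isomorphism on the
graded pieces. This gives the second assertion.
\end{proof}

\section{Tame pencils and logarithmic lattices}

Let $k$ be a finite field and let $F_0\in k[x]$ be a nonzero form of degree
$D$, with arbitrary singularities. For a general form
$\gamma\in\overline{k}[x]$ of degree $D$, the hypersurface $F_0=t\gamma$ is
smooth over $\overline{k}((t))$. Fix a prime $\ell\neq p$, and let
$H_{\ell}(\gamma)$ be its primitive geometric $\ell$-adic cohomology. This is
a representation of the inertia group, that is, of the absolute Galois group
of $\overline{k}((t))$.

\begin{definition}
We say that $F_0$ is \emph{tame} if the wild inertia acts trivially on
$H_{\ell}(\gamma)$ for general $\gamma$. An integer $a$ is a \emph{monodromy
order} of $F_0$ if, for general $\gamma$, some element of the inertia group
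has an eigenvalue of order $a$ on $H_{\ell}(\gamma)$.
\end{definition}

We collect the results on $p$-adic differential equations that we will use.
Let $L$ be a complete discretely valued field of mixed characteristic, with
ring of integers $\cO$ and uniformizer $p$. The Robba ring $\cR$ consists of
the Laurent series over $L$ that converge on some annulus $\rho<|t|<1$. Let
$\cR^+$ be the subring of power series, and $\cR^{\rm int}$ the subring of
series with coefficients in $\cO$. The latter is a discrete valuation ring
with uniformizer $p$. A differential module over $\cR$ is \emph{unipotent} if
it has a basis in which $t\,d/dt$ acts by a constant nilpotent matrix. It
satisfies the \emph{Robba condition} at radius $\tau$ if it has a full set of
solutions on the open disc of radius $\tau$ around a generic point of the
circle $|t|=\tau$.

\begin{enumerate}
\item[(A)] Consider a smooth projective family over a curve over a finite
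field, and a boundary point of the curve. The Gauss-Manin module over $\cR$
at this point becomes unipotent over a finite extension, and so defines a
representation of the inertia group with finite image
\cite[Chapter~20]{Ke3}. Every element of the inertia group has the same
characteristic polynomial on this representation as on the $\ell$-adic
cohomology, and this polynomial has rational coefficients (see
\cite[\S 9]{De}, \cite{Ab} and \cite{CL}).

\item[(B)] Let $A_j$ be the matrix of $t^j(d/dt)^j$ in a basis of a
differential module of rank $r$. If the Robba condition holds at radius
$\tau$, then $|A_j/j!|_{\tau}\leq C\,j^{r-1}$ for all $j\geq1$, where $C$
depends only on $r$ and on an upper bound for $|A_1|_{\tau}$ (see \cite{DR}
and \cite[Chapter~18]{Ke3}). Conversely, such a bound implies the Robba
condition, by Taylor's formula.

\item[(C)] A differential module over $\cR$ that has a Frobenius structure
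and satisfies the Robba condition at all radii close to $1$ becomes unipotent
after a substitution $t=s^N$, with $N$ prime to $p$ (see \cite{CM} and
\cite[Chapter~13]{Ke3}).

\item[(D)] Let $A$ be a smooth affinoid algebra, contained in a complete
field whose norm restricts to the spectral norm. Consider a module with
integrable connection on the product of ${\rm Sp}\,A$ and an open annulus
with coordinate $s$. If it is unipotent over the field, then it is extended
from a finite projective $A$-module on which $s\,d/ds$ is nilpotent (see
\cite[\S\S 3.3--3.4]{Ke2}).

\item[(E)] Every invertible matrix over $\cR$ is the product of an invertible
matrix over $\cR^{\rm int}[1/p]$ and an invertible matrix over $\cR^+$ (see
\cite{Ke1}).
\end{enumerate}

\begin{lemma}\label{tame}
Suppose that for general $\gamma$ the invariants of the inertia group have
codimension at most $M$ in $H_{\ell}(\gamma)$, where $1\leq M<p-1$. Then
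$F_0$ is tame, and every monodromy order $a$ satisfies $\varphi(a)\leq M$.
\end{lemma}

\begin{proof}
By (A), an element with an eigenvalue of order $a>1$ has at least
$\varphi(a)$ eigenvalues different from $1$, so $\varphi(a)\leq M$. The wild
inertia acts through a finite $p$-group. This group has no element of order
$p$, since $\varphi(p)>M$.
\end{proof}

Let $g=\sum_{|I|=D}g_Ix^I$ have indeterminate coefficients, let
$\kappa=k(g_I)$, and put
$$F=F_0-tg.$$
This defines a smooth hypersurface over $\kappa((t))$. Given $N$, we write
$K=\kappa((s))$ with $s^N=t$, and $H=K\otimes_{\kappa((t))}H_F$. We grade $K$
and $H$ by $\ZZ/N\ZZ$, with $s$ in degree one. Let $\theta$ be the action of
$s\,\partial/\partial s$.

\begin{proposition}\label{lattice}
If $F_0$ is tame, then there are $N$ prime to $p$ and a graded
$\kappa[[s]]$-lattice $\Lambda\subset H$ with the following properties.
\begin{enumerate}
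\item $\Lambda$ is stable under $\theta$ and under all
$\partial/\partial g_I$, and $\theta$ is nilpotent on $\Lambda/s\Lambda$.
\item We have $\psi(\Lambda)\subseteq\sigma^*\Lambda$.
\item $\Delta$ induces an isomorphism $\Lambda^{\vee}\to\Lambda$.
\item If $\Lambda/s\Lambda$ is nonzero in degree $i$, then the denominator of
$i/N$ is a monodromy order of $F_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first pass from the pencils over finite fields to the generic pencil, in
the spirit of \cite{Sh}. Let $W=W(k)$, lift $F_0$ to a form $\widetilde{F}_0$
over $W$, and put $\widetilde{F}=\widetilde{F}_0-tg$. Choose $E\in W[g_I,t]$,
nonzero mod $p$, such that over $W[g_I,t,1/E]$ the form $\widetilde{F}$
defines a smooth hypersurface and $H_{\widetilde{F}}$ is free. We lift
Frobenius by $\sigma(g_I)=g_I^p$ and $\sigma(t)=t^p$.

Let $E_0\in W[g_I]$ be the coefficient of the lowest power of $t$ in $E$ that
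survives mod $p$, and put $A=W\langle g_I,1/E_0\rangle[1/p]$. After
multiplying $E$ by a polynomial in the $g_I$, we may assume that the wild
inertia acts trivially on $H_{\ell}(\gamma)$ whenever $E_0(\gamma)\neq0$. For
$\rho$ close to $1$, the term of $E$ with coefficient $E_0$ dominates all the
others on ${\rm Sp}\,A\times\{\rho<|t|<1\}$. After increasing $\rho$, the
matrices of $\nabla$, $\Psi$ and $\Psi^{-1}$ are therefore analytic on this
space.

Specialize $g$ to the Teichm\"uller lifting of a form $\gamma$ with
$E_0(\gamma)\neq0$. By (A), the resulting module becomes unipotent after
taking a root of $t$ of order prime to $p$. Thus it has a full set of
solutions, which are polynomials in this root and in $\log t$, on some
annulus $\rho'<|t|<1$. Applying $\Psi$, we see that the same holds for the
Frobenius conjugate of $\gamma$, with $\rho'$ replaced by
$\max\{\rho,\rho'\}^p$. Since the orbit of $\gamma$ is finite, iteration
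shows that we may take $\rho'=\rho$. Hence the specialized module satisfies
the Robba condition at every radius in $(\rho,1)$.

At each such radius the bound in (B) holds with a constant independent of
$\gamma$. The norm of an element of $A$ is the maximum of its absolute values
at Teichm\"uller points, so the same bound holds over $A$. Embed $A$ in
$W(\overline{\kappa})[1/p]$, compatibly with Frobenius. Over this field we
may apply (C), and then (D). We conclude that after a substitution $t=s^N$,
with $N$ prime to $p$, and after increasing $\rho$, our module is extended
from a finite projective $A$-module on which $\theta$ is nilpotent. This
$A$-module is the kernel of $\theta^r$, so it is graded by $\ZZ/N\ZZ$.

Suppose that its part of degree $i$ is nonzero. Being projective, this part
remains nonzero at every $\gamma$. The representation in (A) then contains a
character whose order is the denominator of $i/N$, so this denominator is a
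monodromy order.

We now construct the lattice, following \cite{Ke1}. Let $\cO$ be the $p$-adic
completion of $W[g_I]_{(p)}$, let $L=\cO[1/p]$, and form the Robba ring over
$L$ in the variable $s$. Put $\cM=\cR^{\rm int}\otimes H_{\widetilde{F}}$, so
that $\cM/p\cM=H$. Let $\cM_0$ be the kernel of $\theta^r$ on
$\cR\otimes\cM$. We have shown that $\cR\otimes\cM=\cR\otimes_L\cM_0$. Define
$$\cM^+=\cM\cap(\cR^+\otimes_L\cM_0).$$
By (E), the modules $\cM[1/p]$ and $\cR^+\otimes_L\cM_0$ have a common basis.
Let $\cM_1$ be its span over $\cR^{\rm int}\cap\cR^+=\cO[[s]]$. Then
$p^c\cM_1\subseteq\cM^+\subseteq p^{-c}\cM_1$ for some $c$, so $\cM^+$ is
finitely generated of rank $r$. As $\cM^+\cap p\cM=p\cM^+$, the module
$\Lambda=\cM^+/p\cM^+$ embeds in $H$, and hence it is free over
$\kappa[[s]]$. It follows that $\cM^+$ is free and that $\Lambda$ is a
lattice. A basis of $\cM^+$ is a basis of $\cR^+\otimes_L\cM_0$ and, by
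Nakayama's Lemma, also of $\cM$.

The existence of such a basis shows that the construction $\cM\mapsto\cM^+$
commutes with duals and with $\sigma^*$. It is also functorial for horizontal
maps. Applying this to $\Psi$, and to the isomorphism in
Lemma~\ref{diagonal} and its inverse, we get (2) and (3). The derivations
$\partial/\partial g_I$ commute with $\theta$, so they preserve $\cM_0$ and
$\cM^+$. Finally, $\cM^+$ is graded and $\cM^+/s\cM^+$ is a graded
$\cO$-lattice in $\cM_0$. This gives (1) and (4).
\end{proof}

\section{F-thresholds and monodromy exponents}

We keep the above notation, assume that $F_0$ is tame, and fix $\Lambda$ as
in Proposition~\ref{lattice}. We normalize the valuation of $K$ by
$\ord(t)=1$, and for $\xi\in H$ we put
$$\ord(\xi)=\sup\{i/N\mid\xi\in s^i\Lambda\}.$$
We define the order on $\sigma^*H$ in the same way, using $\sigma^*\Lambda$.
Thus $\ord(1\otimes\xi)=p\cdot\ord(\xi)$, and neither $\psi$ nor the
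$\partial/\partial g_I$ can decrease the order. The following positivity
statement is the reason for working with the generic pencil.

\begin{lemma}\label{positive}
For every $j\geq1$ and every $h\in V_j(\kappa[[t]])$ we have
$\ord(t^j[h])>0$.
\end{lemma}

\begin{proof}
For $v\in V_1(k)$ put $b(v)=\ord(t[v])$, and let $\beta$ be the minimum of
$b$. By (\ref{relations}), the derivative of $[h]$ with respect to $g_I$ is
$t[x^Ih]$ when $h$ has coefficients in $k$. Therefore
\begin{equation}\label{derive}
\ord(t^j[zv])\geq b(v)
\end{equation}
for every form $z\in k[x]$ of degree $(j-1)D$. The products $zv$ span
$V_j(k)$, so it is enough to prove that $\beta>0$.

For $h\in k[x]$, let $T(h)$ be obtained from $\cC(h)$ by taking the $p$th
roots of the coefficients. We have $T(z^ph)=zT(h)$. If $h\in V_p(k)$, then
Lemma~\ref{cartier} gives $\psi(t^p[h])=-1\otimes t[T(h)]$. Using
(\ref{derive}) with $j=p$, we obtain
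\begin{equation}\label{contract}
p\cdot b(T(zv))\geq b(v)\qquad\text{if $\deg(z)=(p-1)D$}.
\end{equation}
The elements $T(zv)$ span $V_1(k)$. Hence $p\beta\geq\beta$, that is,
$\beta\geq0$.

Now take $h\in V_{p-1}(k)$. The element
$$\psi(t^{p-1}[h])=(p-2)!\left(t^{p-1}\cC(hF_0)-t^p\cC(hg)\right)$$
has nonnegative order, and so does $t^p\cC(hg)$. The order of
$t^{p-1}\cC(hF_0)$ is $p\cdot b(T(hF_0))-1$, so $b(T(hF_0))>0$.

Let us call a nonzero form $z\in k[x]$ of degree $\leq D$ \emph{good} if
$b(T(h))>0$ for all multiples $h$ of $z$ in $V_p(k)$. We have just seen that
$F_0$ is good. Suppose that $z$ is good, and choose a monomial $x^m$, with
all exponents less than $p$, such that $z'=T(x^mz)\neq0$. Then
$$\deg(z')\leq\deg(z)/p<D-n,$$
since $D\geq n+1$ and $p>n+1$. Every multiple of $z'$ in $V_1(k)$ has the
form $z''z'=T((z'')^px^mz)$, so $b$ is positive on it. By (\ref{contract}),
$z'$ is good. Repeating this, we find that a nonzero constant is good, and
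therefore $\beta>0$.
\end{proof}

\begin{theorem}\label{exponent}
Suppose that $F_0$ is tame and put $f_0=F_0(1,X)$. Let $0\leq\nu\leq p-2$,
and let $u\colon k[X]\to k$ be a linear map such that
\begin{enumerate}
\item $u\cC(hf_0^{\nu+1})=0$ for all $h\in k[X]$, and
\item $u\cC(hf_0^{\nu})\neq0$ for some $h$ of degree at most $(p-\nu)D-n-1$.
\end{enumerate}
Then $\nu\equiv-\alpha\pmod p$ for some $\alpha\in\ZZ_{(p)}$ with
$0<\alpha<n$, whose denominator is a monodromy order of $F_0$.
\end{theorem}

\begin{proof}
We apply $u$ to forms by substituting $x=(1,X)$, and we extend it linearly to
larger coefficient rings. The functional $w=u\circ\psi\colon H\to K$ is
horizontal and preserves the grading. For $h\in V_i(\kappa)$ and $i\leq n$,
Lemma~\ref{cartier} gives
$$w[h]=(i-1)!\sum_{l=0}^{p-i}\binom{p-i}{l}(-t)^{p-i-l}\,
u\cC(hF_0^lg^{p-i-l}).$$
The terms with $l>\nu$ vanish by the first hypothesis. Hence
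\begin{equation}\label{leading}
w[h]\in t^{p-\nu-i}\left(u_i(h)+t\kappa[t]\right),
\end{equation}
where $u_i(h)$ is a fixed nonzero multiple of $u\cC(hF_0^{\nu}g^{p-\nu-i})$
if $i\leq p-\nu$, and $u_i=0$ otherwise.

Write $w(\Lambda)=s^m\kappa[[s]]$ and put
$$\alpha=p-\nu-\frac{m}{N}.$$
Choose a homogeneous $\xi\in\Lambda$ such that $w(\xi)$ generates
$w(\Lambda)$. Then $\xi\notin s\Lambda$, and $\xi$ has degree $m$ mod $N$. By
Proposition~\ref{lattice}(4), the denominator of $\alpha$ is a monodromy
order. Moreover, $\theta^r\xi\in s\Lambda$, so
$\theta^rw(\xi)\in s^{m+1}\kappa[[s]]$. As $\theta^r(s^m)=m^rs^m$, the prime
$p$ divides $m$. This shows that $\nu\equiv-\alpha\pmod p$.

We prove next that $\alpha>0$. Since $p-\nu-1<p$, the coefficients of
$g^{p-\nu-1}$, viewed as a polynomial in the $g_I$, span all forms of degree
$(p-\nu-1)D$. The second hypothesis thus gives $v\in V_1(k)$ with
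$u_1(v)\neq0$, so that $w(t[v])$ has order $p-\nu$. On the other hand,
$t[v]\in s\Lambda$ by Lemma~\ref{positive}. Hence $p-\nu>m/N$.

It remains to show that $m/N>p-\nu-n$. By Proposition~\ref{lattice}(3),
$m/N$ is the order of $(w\otimes1)\Delta$. It is therefore enough to prove
that
\begin{equation}\label{goal}
\ord\left((w\otimes1)[Z_F^{i,j}]\right)>p-\nu-n\qquad\text{for $i+j=n+1$}.
\end{equation}
Since $Z_F\equiv Z_{F_0}$ mod $t$, it follows from (\ref{leading}) that
\begin{equation}\label{split}
(w\otimes1)[Z_F^{i,j}]=t^{p-\nu-i}\left([h_0]+t[h_1]\right),
\end{equation}
where $h_0=(u_i\otimes1)Z_{F_0}^{i,j}\in V_j(\kappa)$ and
$h_1\in V_j(\kappa[t])$.

We claim that $h_0$ is zero in
$Q_0=\kappa[x]/(\partial_0F_0,\ldots,\partial_nF_0)$. By (\ref{bezout}) and
Cramer's rule, $x_0-y_0$ kills $Z_{F_0}$ in $Q_0\otimes Q_0$. Hence
$x_0^cZ_{F_0}=y_0^cZ_{F_0}$ for all $c$. Taking $c$ large and comparing
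degrees in $y$, we see that $Z_{F_0}^{i,j}$ is zero in
$Q_0[1/x_0]\otimes Q_0$. Our claim follows if $u_i$ kills every
$h\in V_i(\kappa)$ that is zero in $Q_0[1/x_0]$. For such $h$, the polynomial
$h(1,X)$ lies in the ideal generated by $f_0$ and its partial derivatives.
As $\cC$ kills derivatives and $p$ does not divide $\nu+1$, we have
$$\cC(zf_0^{\nu}\,\partial_lf_0)
=-(\nu+1)^{-1}\,\cC(f_0^{\nu+1}\,\partial_lz)$$
for every polynomial $z$. The first hypothesis now gives $u_i(h)=0$, which
proves the claim.

We can thus write $h_0=\sum_lz_l\,\partial_lF_0$ for suitable forms $z_l$.
Since $F_0=F+tg$, the relations (\ref{relations}) give
$$[h_0]=\sum_l[\partial_lz_l]+t\sum_l[z_l\,\partial_lg].$$
Here $\partial_lz_l\in V_{j-1}(\kappa)$ and $z_l\,\partial_lg\in V_j(\kappa)$
(if $j=1$, then $h_0=0$). By Lemma~\ref{positive}, both $[h_0]$ and $t[h_1]$
have order greater than $1-j$. The order of (\ref{split}) is therefore
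greater than $p-\nu-i+1-j=p-\nu-n$, and (\ref{goal}) follows.
\end{proof}

\section{The congruence for an arbitrary prime}

From now on $p$ is any prime and $k$ is any field of characteristic $p$. As
in the Introduction, $(R,\frm)$ is the localization of $k[X_1,\ldots,X_n]$ at
the origin, and $n\geq2$. The Milnor number of $f$ is
$\mu(f)=\dim_kR/(\partial_1f,\ldots,\partial_nf)$.

\begin{theorem}\label{main}
Let $f\in\frm$ be a nonzero polynomial. Suppose that either
\begin{enumerate}
\item[(a)] $\deg(f)\leq d$ and $M=(d+n-1)^n$, or
\item[(b)] $1\leq\mu(f)<\infty$ and $M=\mu(f)$.
\end{enumerate}
Then for every ideal $J$ with $f\in{\rm Rad}(J)\subseteq\frm$ and for every
$e\geq1$, there is a rational number $\alpha$, with denominator $a$ prime to
$p$, such that
$$\nu^J_f(p^e)\equiv-\alpha\pmod p,\qquad0<\alpha<n,\qquad\varphi(a)\leq M.$$
\end{theorem}

\begin{proof}
Write $\nu^J_f(p^e)=cp+\nu$, with $0\leq\nu\leq p-1$. Frobenius powers
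commute with colon ideals in $R$. After replacing $J$ by
$(J^{[p^{e-1}]}:f^c)$, we may therefore assume that
\begin{equation}\label{level_one}
f^{\nu}\notin J^{[p]}\qquad\text{and}\qquad f^{\nu+1}\in J^{[p]}.
\end{equation}

We first dispose of the cases in which the assertion is elementary. If
$\nu=p-1$, take $\alpha=1$. If $p\leq M+1$ and $\nu\neq0$, take
$\alpha=\nu/(p-1)$. If $\nu=0$, then $f\in\frm^{[p]}$, which forces $M\geq p$
in both (a) and (b), and we take $\alpha=p/(p+1)$. These cases cover $p=2$.
If $3\leq p\leq n+1$, then one of the numbers $j/2$, with $1\leq j\leq p$,
will do. Hence we may assume that $\nu\leq p-2$, $p>M+1$ and $p>n+1$.

By Krull's Intersection Theorem, (\ref{level_one}) is preserved if we add to
$J$ a high power of $\frm$, so we may assume that $J$ is $\frm$-primary. Then
(\ref{level_one}) and the hypothesis on $f$ are constructible conditions,
defined over $\FF_p$, on finitely many coefficients. We may thus assume that
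$k$ is finite, and we will enlarge it when needed.

We view $J$ as an ideal of $k[X]$, and we let $J'$ be obtained from it by
applying Frobenius to the coefficients. Then $\cC(J^{[p]})=J'$. Write
$f^{\nu}=\sum_mX^mz_m(X_1^p,\ldots,X_n^p)$, where $m$ varies over
$\{0,\ldots,p-1\}^n$. We have $z_m=\cC(X^{(p-1,\ldots,p-1)-m}f^{\nu})$, and
by (\ref{level_one}) some $z_m$ is not in $J'$. Hence there is a linear map
$u\colon k[X]\to k$ such that
\begin{equation}\label{functional}
u\cC(J^{[p]})=0,\qquad u\cC(hf^{\nu})\neq0\quad
\text{for some $h$ of degree $\leq n(p-1)$}.
\end{equation}

In case (a), put $D=d+n$. Note that $p>M+1\geq D$. Consider the products
$h'z^{\nu}$ in $\overline{k}[X]$, with $z\neq0$, $\deg(z)\leq n$ and
$\deg(h')\leq(p-\nu)D-n-1$. Since $\nu<p$, they span all polynomials of
degree at most
$$n\nu+(p-\nu)D-n-1=n(p-1)+(p-\nu)d-1.$$
By (\ref{functional}), we can choose $z$ and $h'$ such that
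$u\cC(h'(zf)^{\nu})\neq0$. Let $F_0$ be the form of degree $D$ with
$F_0(1,X)=zf$. The dimension of $H_{\ell}(\gamma)$ is at most $(D-1)^n=M$, so
the assertion follows from Lemma~\ref{tame} and Theorem~\ref{exponent}.

In case (b), choose $l\geq M+2$ such that $\frm^l\subseteq J^{[p]}$, and
choose $D>\max\{l,np\}$ prime to $p$. Let $F_0$ be a general form of degree
$D$ such that $f_0=F_0(1,X)$ is congruent to $f$ mod $\frm^l$. Then
$\mu(f_0)=M$, and $u$ satisfies the two conditions in
Theorem~\ref{exponent}. The forms of degree $D$ vanishing to order $l$ at the
origin embed the complement of the origin in $\PP^n$. By Bertini's Theorem,
the origin is the only singular point of the hypersurface $F_0=0$.

Around this point the pencil $F_0=t\gamma$ is the graph of the function
$F_0/\gamma$. For $\gamma=x_0^D$ this function has Milnor number $M$, so for
general $\gamma$ its Milnor number is at most $M$. By Deligne's formula
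\cite[Expos\'e~XVI]{SGA7}, the Milnor number is the sum of the dimension and
the Swan conductor of the space of vanishing cycles. The vanishing cycle
sequence now shows that the invariants of the inertia group have codimension
at most $M$ in $H_{\ell}(\gamma)$. We conclude again by Lemma~\ref{tame} and
Theorem~\ref{exponent}.
\end{proof}

\begin{remark}
Let $B_{n,M}(s)\in\ZZ[s]$ be the product of the factors $as+b$, over all
reduced fractions $b/a$ in $(0,n)$ with $\varphi(a)\leq M$. The theorem
implies that $B_{n,M}(\nu^J_f(p^e))=0$ in $\FF_p$, with no restriction on
$p$. If $f$ is the reduction of a fixed polynomial over $\ZZ$ and $p\gg0$,
then comparison with \cite[Proposition~3.11]{MTW} shows that $-\alpha$ is a
root of its Bernstein-Sato polynomial.
\end{remark}

We pass to arbitrary ideals by taking products of elements of a reduction.

\begin{theorem}\label{ideals}
Let $\fra\subseteq\frm$ be a nonzero ideal generated by polynomials of degree
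at most $d$. For every $J$ with $\fra\subseteq{\rm Rad}(J)\subseteq\frm$ and
every $e\geq1$, there is a rational number $\alpha$, with denominator $a$
prime to $p$, such that
$$\nu^J_{\fra}(p^e)\equiv-\alpha\pmod p,\quad 2-2n<\alpha<n^2,\quad
\varphi(a)\leq(nd+n-1)^n.$$
\end{theorem}

\begin{proof}
By faithful flatness we may assume that $k$ is infinite, and after replacing
$J$ by $J^{[p^{e-1}]}$ we may assume that $e=1$. Let $q_1,\ldots,q_n$ be
general linear combinations of the generators, so that
$\frq=(q_1,\ldots,q_n)$ is a reduction of $\fra$. The Brian\c{c}on-Skoda
Theorem \cite{LS} gives $\fra^{i+n-1}\subseteq\frq^i$ for all $i$. Hence
$$0\leq\nu^J_{\fra}(p)-\nu^J_{\frq}(p)\leq n-1.$$
Choose a product $\prod_iq_i^{pc_i+b_i}$ of $\nu^J_{\frq}(p)$ factors that is
not in $J^{[p]}$, where $0\leq b_i\leq p-1$. If $J_1=(J:\prod_iq_i^{c_i})$,
then $\nu^{J_1}_{\frq}(p)=\sum_ib_i$.

Put $m=\lfloor\sum_ib_i/n\rfloor$. Since $m<p$, the $m$th powers of the
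linear combinations of the $q_i$ generate $\frq^m$. As
$\frq^{nm}\not\subseteq J_1^{[p]}$, there is a product $f$ of $n$ nonzero
such combinations with $f^m\notin J_1^{[p]}$. On the other hand,
$f^{m+1}\in\frq^{n(m+1)}\subseteq J_1^{[p]}$. Thus $\nu^{J_1}_f(p)=m$ and
$\deg(f)\leq nd$.

By construction, $\nu^J_{\fra}(p)\equiv nm+c\pmod p$ for some $c$ with
$0\leq c\leq2n-2$. If $\alpha_1$ is given by Theorem~\ref{main} for $f$ and
$J_1$, then $\alpha=n\alpha_1-c$ has the required properties.
\end{proof}

\begin{corollary}\label{thresholds}
In the setting of Theorem~\ref{main}, there is a rational number $\lambda$,
whose denominator $a$ satisfies $\varphi(a)\leq M$, such that
$$|\pt^J(f)-\lambda|<n/p.$$
In the setting of Theorem~\ref{ideals}, the same holds for $\pt^J(\fra)$,
with $M=(nd+n-1)^n$ and with $n^2/p$ in place of $n/p$.
\end{corollary}

\begin{proof}
Let $\nu=\nu^J_f(p)$, take $\alpha$ as in Theorem~\ref{main}, and put
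$\lambda=(\nu+\alpha)/p$. The congruence says that the denominator of
$\lambda$ divides that of $\alpha$. Since $\nu<p\cdot\pt^J(f)\leq\nu+1$ (see
\cite[\S 1]{MTW}), we get the first assertion.

For the second one, let $\nu=\nu^J_{\fra}(p)$ and let $\frq$ be as in the
previous proof. For every power $q$ of $p$ we have
$\frq^{(\nu+n)q}\subseteq(\frq^{\nu+1})^{[q]}\subseteq J^{[pq]}$. The ideals
$\fra$ and $\frq$ have the same F-thresholds, so
$\nu<p\cdot\pt^J(\fra)\leq\nu+n$. We conclude as before, noting that
$3n-2\leq n^2$.
\end{proof}

We return now to polynomials that come from characteristic zero. In this
setting the condition $p\gg0$ can be replaced by a condition on the Milnor
number, if we allow an integer shift.

\begin{theorem}\label{bernstein}
Let $f\in\ZZ_{(p)}[X]$ define an isolated singularity at the origin over
$\QQ$, and let $f_p$ be its reduction mod $p$. Suppose that $p>n+1$ and that
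$\mu(f_p)=\mu(f)$. Then for all $J$ and $e$ we have
$\nu^J_{f_p}(p^e)\equiv-\alpha\pmod p$, for some $\alpha\in\ZZ_{(p)}$ with
$0<\alpha<n$ such that $-\alpha+\ZZ$ contains a root of the Bernstein-Sato
polynomial $b_{f,0}$.
\end{theorem}

\begin{proof}
Since $-1$ is a root of $b_{f,0}$, we may assume that
$\nu^J_{f_p}(p^e)\not\equiv-1$. Put $\mu=\mu(f)$, and construct $u$, $l$ and
$F_0$ for $f_p$ as in case (b) of the proof of Theorem~\ref{main}. This
construction does not use the inequality $p>\mu+1$. Let
$W=W(\overline{\FF}_p)$, and lift $F_0$ to a form $\widetilde{F}_0$ over $W$
such that $\widetilde{F}_0(1,X)\equiv f$ mod $(X)^l$. Lift a general $\gamma$
to $\widetilde{\gamma}$, and put
$\phi=\widetilde{F}_0(1,X)/\widetilde{\gamma}(1,X)\in W[[X]]$. In
characteristic zero $\phi$ has the same Milnor number and the same monodromy
as $f$, by finite determinacy.

The locus where the hypersurface $\widetilde{F}_0=t\widetilde{\gamma}$ is not
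smooth over $W[[t]]$ is proper over this ring, and has the origin as its only
closed point. Hence it is the spectrum of
$W[[X]]/(\partial_1\phi,\ldots,\partial_n\phi)$. This algebra is generated
over $W$ by at most $\mu$ elements, while its generic fiber has length $\mu$
at $X=0$. It is therefore free over $W$, with generic fiber supported at
$X=0$. In particular, $t=\phi$ is nilpotent in it.

Our family is thus smooth over $W[[t]][1/t]$. By Abhyankar's Lemma, every
connected finite \'etale cover of $\Spec W[[t]][1/t]$ is obtained by taking a
root of $t$ of order prime to $p$. It follows that $F_0$ is tame, and that
its monodromy orders are orders of eigenvalues of the monodromy of the lifted
pencil in characteristic zero. Each of these eigenvalues is either $1$ or an
eigenvalue of the Milnor monodromy of $f$.

Let $\alpha$ be given by Theorem~\ref{exponent}. Since the Milnor monodromy
is defined over $\ZZ$, the number $\exp(-2\pi i\alpha)$ is either $1$ or one
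of its eigenvalues. By Malgrange's theorem \cite{Ma}, it is of the form
$\exp(2\pi i\beta)$ for a root $\beta$ of $b_{f,0}$.
\end{proof}

Our argument does not identify the number $\lambda$ in
Corollary~\ref{thresholds} with a jumping coefficient of multiplier ideals.
In particular, it leaves open the following question.

\begin{question}
Under the hypotheses of Theorem~\ref{bernstein}, is the F-pure threshold of
$f_p$ within $n/p$ of the log canonical threshold of $f$ at the origin?
\end{question}

\section{Examples}

In the first two examples we use the following formula, which is immediate
from the multinomial theorem. If $f=X_1^{d_1}+\ldots+X_n^{d_n}$ and
$\sum_i1/d_i\leq1$, then
\begin{equation}\label{diagonal_nu}
\nu^{\frm}_f(p)=\sum_{i=1}^n\left\lfloor\frac{p-1}{d_i}\right\rfloor.
\end{equation}
Note also that, given $n$ and $M$, Theorem~\ref{main} allows only finitely
many values of $\alpha$. If $p$ is large, then a fixed rational number can be
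congruent to one of them only by being equal to it.

\begin{example}
Let $d_1,\ldots,d_n$ be distinct primes, all at least $n$, and let
$p\equiv1$ mod $d_1\cdots d_n$ be large. By (\ref{diagonal_nu}), we must take
$\alpha=\sum_i1/d_i$. Its denominator is $a=d_1\cdots d_n$, and
$$\varphi(a)=\prod_i(d_i-1)=\mu(f).$$
Hence the bound in Theorem~\ref{main}(b) is attained. If the $d_i$ are the
$n$ largest primes not exceeding $d$, then $\varphi(a)=(1+o(1))d^n$ by the
Prime Number Theorem. The bound in Theorem~\ref{main}(a) is therefore
asymptotically optimal, and so is the exponent of $d$ in
Theorem~\ref{ideals}.
\end{example}

\begin{example}
Let $f=X_1^d+\ldots+X_n^d$, with $d>n$, and let $p$ be large. If $p\equiv1$
mod $d$, then $\nu^{\frm}_f(p)=n(p-1)/d$ and $\alpha=n/d$. If $p\equiv-1$ mod
$d$, then $\nu^{\frm}_f(p)=n(p+1-d)/d$ and $\alpha=n-n/d$. Letting $d$ grow,
we see that neither endpoint of the interval $(0,n)$ can be moved.
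\end{example}

\begin{example}
Fix a prime $p\equiv19$ mod $20$, and let $f=x^5+y^4+p\,x^3y^2$. Both $f$ and
$f_p=x^5+y^4$ have Milnor number $12$. Over the complex numbers, a rescaling
takes $f$ to a multiple of $x^5+y^4+x^3y^2$. By the list in
\cite[Example~4.5]{MTW}, the roots of $b_{f,0}$ are the numbers $-j/20$ with
$$j\in\{9,11,13,14,17,18,19,20,21,22,23,26,27\}.$$
On the other hand, (\ref{diagonal_nu}) gives
$\nu^{\frm}_{f_p}(p)=(9p-31)/20$. None of the numbers $31-j$ is divisible by
$p$, so $b_{f,0}(\nu^{\frm}_{f_p}(p))\neq0$ in $\FF_p$.

The congruence with $b_{f,0}$ can thus fail at arbitrarily large primes for
polynomials of degree five, even when the Milnor number is preserved.
Theorem~\ref{bernstein} holds here with $\alpha=31/20$, and $-\alpha$ differs
by one from the root $-11/20$.
\end{example}

\end{document}
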